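# Conifold transitions without horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact solutions of the vacuum Einstein equations in which a resolved conifold collapses to the singular conifold and reopens as a deformed conifold, or the reverse, without a horizon forming. The size of the cycle follows a prescribed history, the spacetime is smooth except at one point, and light from that point reaches infinity. The initial data can be arbitrarily close to the static supersymmetric geometry. We also realise these transitions between compact Calabi–Yau threefolds in ten dimensions.

## 1 Introduction

The Calabi–Yau threefolds on which string theory is compactified do not form isolated families. Many of their moduli spaces touch at threefolds with conical points, or nodes, where a two-sphere has shrunk away and a three-sphere is about to appear [1, 2]. String theory remains consistent there because branes wrapped on the small cycles become light [3, 4]. Whether a universe can make this journey in time is a further question. Studies within the low energy theory [5, 6] presume that the geometry near the cycle stays close to a static conifold while it shrinks.

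Butcher and Saffin tested this presumption by evolving the Einstein equations numerically [7]. They gave momentum to the resolved and deformed conifolds and found an apparent horizon in every case they could follow. They noted that this might be due to their choice of momentum. In related simulations of the Eguchi–Hanson space and of warped throats, either a black hole formed or the cycle re-expanded [8, 9]. It has thus remained open whether gravity lets the cycle reach zero size in view of the rest of the universe, and whether a vacuum solution can continue to the other side.

We prove that it does both. A topology change without causality violation must involve a singularity [10], and in our solutions this is a single point. On the approach to it the geometry near the cycle converges to a rescaled static conifold, which is the situation presumed in the low energy theory.

Our method is to prescribe the size of the cycle as a function of time and solve the Einstein equations outwards from it. This determines the gravitational wave that must be sent in. Expanding about a concentrating static solution is an idea of Krieger, Schlag and Tataru [11]. The closest application we know is that of Bahouri, Marachli and Perelman [12], who collapse timelike minimal surfaces onto the Simons cone with finite differentiability. The passage from an approximate to an exact solution is of Fuchsian type [13], with the radius playing the part of time. Vacuum naked singularities of a different, self-similar kind, arising from data of limited regularity, were obtained in [14, 15].

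Section 2 introduces the conifolds and states our results. We construct the collapse in section 3 and show in section 4 that it is visible from infinity. Section 5 treats compact manifolds, and section 6 contains our conclusions.

## 2 Conifolds

### 2.1 Singular conifold

Let $\sigma_i$ and $\Sigma_i$ be left-invariant one-forms on two copies of $SU(2)$, with $d\sigma_i=-\frac12\epsilon_{ijk}\sigma_j\wedge\sigma_k$ and likewise for $\Sigma_i$. Put $\theta=\sigma_3+\Sigma_3$. Each static geometry has the form $dr^2+q$, where

$$q=b^2(e_1^2+e_2^2)+c^2(e_3^2+e_4^2)+d^2\theta^2 \tag{2.1}$$

is a metric on $T^{1,1}$. The singular conifold has

$$(e_1,\dots,e_4)=(\sigma_1,\sigma_2,\Sigma_1,\Sigma_2),\qquad b=c=r/\sqrt6,\qquad d=r/3 .$$

We write it as $g_C=dr^2+r^2q_T$, where $\mathrm{Ric}(q_T)=4q_T$.

### 2.2 Resolved conifold

With the same $e_i$, the resolved conifold [2, 16] is

$$b^2=\frac{s^2}{6},\qquad c^2=\lambda^2+\frac{s^2}{6},\qquad d^2=\frac{s^2}{9}\,\frac{s^2+9\lambda^2}{s^2+6\lambda^2},\qquad dr=\frac{s\,ds}{3d}.$$

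At $r=s=0$ there is a two-sphere of radius $\lambda$. Exchanging the two copies of $SU(2)$ gives the flopped resolution.

### 2.3 Deformed conifold

The deformed conifold [2, 17] has

$$(e_1,\dots,e_4)=\tfrac1{\sqrt2}(\sigma_1+\Sigma_1,\ \sigma_2-\Sigma_2,\ \sigma_1-\Sigma_1,\ \sigma_2+\Sigma_2),$$

$$b^2=a\mathcal K\sinh^2\frac\tau2,\qquad c^2=a\mathcal K\cosh^2\frac\tau2,\qquad d^2=\frac{a}{3\mathcal K^2},\qquad dr=d\cdot d\tau .$$

Here $\mathcal K=(\sinh2\tau-2\tau)^{1/3}/(2^{1/3}\sinh\tau)$ and $a\mathcal K(0)=\lambda^2$. At $r=\tau=0$ there is a three-sphere of radius $\sqrt2\lambda$.

In each case $r$ is the distance from the cycle. We call $r=0$ the tip and $\lambda=c(0)$ the size of the cycle.

### 2.4 First order equations

Put $\xi=(\ln b,\ln c,\ln d)$ and $n=(2,2,1)$. The conifolds obey

$$\xi_i'=f_i\equiv-\frac{W_i}{n_i},\qquad W_i=\frac{\partial W}{\partial\xi_i}, \tag{2.2}$$

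with the superpotentials

$$W_{\rm res}=\frac d{2b^2}+\frac d{2c^2}+\frac1d,\qquad W_{\rm def}=\frac b{2cd}+\frac c{2bd}+\frac d{bc}.$$

The scalar curvature of $q$ is $S=W^2-\sum W_i^2/n_i$.

Let $\rho=r/\lambda$ and $D=\rho\,\partial_\rho$, and denote the solution of unit size by $\xi^1(\rho)$. The explicit forms show that $D\xi^1$ is smooth and even in $\rho$. They also show that $\xi^1$ differs from the cone by $O(1/\rho)$ at large $\rho$, with the same bound for all $D$-derivatives.

### 2.5 Conifold transitions

A *history* is a smooth function $\Lambda(t)$ that is positive for $t\neq0$, constant on each of $t\le-1$ and $t\ge1$, and zero to infinite order at $t=0$. We also require, for some $\nu\ge1$, that

$$\left|\frac{d^k}{dt^k}\ln\Lambda\right|\le C_k|t|^{-\nu k}\qquad(k\ge1).$$

For example, $\Lambda$ may equal $e^{-1/|t|}$ near $t=0$.

**Theorem 1.** *Let each of $X_-$ and $X_+$ be the resolved, flopped or deformed conifold. Fix a history $\Lambda$ and numbers $T\ge2$ and $0<\delta<1$. For all small $\eta>0$ there is a smooth Ricci-flat Lorentzian metric on the region*

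$$t\ge-T,\qquad t-r\le T,\qquad(t,r)\ne(0,0),$$

*with the following properties.*

*(a) The slices are diffeomorphic to $X_-$ for $t<0$ and to $X_+$ for $0<t\le T$. On the cycle $t$ is proper time, and the size of the cycle is $\lambda(t)=\eta\Lambda(t)$. The Kretschmann scalar there diverges like $\lambda^{-4}$ as $t\to0$.*

*(b) The metric is exactly the static $X_-$ where $t+r\le-1$. It is exactly the static $X_+$ where $t-r\ge1$ and $t+r\le2T$.*

*(c) There are no closed trapped surfaces. Every outgoing radial light ray is future complete and reaches infinite radius, including the ray $t=r$ that leaves the singular point.*

*(d) The data $(g,K)$ at $t=-T$ are smooth and complete. Outside a compact set they are those of a Schwarzschild–Tangherlini metric with base $T^{1,1}$. In units in which the initial cycle has size one, and with $g_-$ the static metric of $X_-$, for every $k$*

$$\sup\,(1+r)^{\delta+k}\Big(|\nabla^k(g-g_-)|+(1+r)|\nabla^kK|\Big)\to0\qquad\text{as }\eta\to0 .$$

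In particular, arbitrarily small smooth perturbations of either conifold can collapse its cycle in finite time.

For the compact case we use a theorem of Hein and Sun [18]. Let $X$ be a projective Calabi–Yau threefold whose only singularities are nodes and which has a projective smoothing. Then its regular part has a Ricci-flat Kähler metric $g_X$. Moreover, a neighbourhood of each node can be identified holomorphically with a neighbourhood of the vertex of the conifold so that, for some $\gamma>0$ and all $k$,

$$|\nabla^k(g_X-g_C)|=O(r^{\gamma-k}). \tag{2.3}$$

We extend $r$ to a positive function on the regular part of $X$.

**Theorem 2.** *Form $X_-$ and $X_+$ from such an $X$ by resolving or deforming each node in any way. For every $\varepsilon>0$ there is a smooth ten-dimensional Ricci-flat spacetime, defined for $|t|<t_0$, whose slices are $X_-\times T^3$ for $t<0$ and $X_+\times T^3$ for $t>0$. Near each node it is the product of a flat torus with a transition as in Theorem 1(a), with no trapped orbits. Each cycle has constant size near both ends of the time interval. At $t=0$,*

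$$|g-g_X-g_{T^3}|+r|K|<\varepsilon .$$

Taking $X_-$ to be a small resolution and $X_+$ the smoothing gives the usual conifold transition. The torus may be replaced by $\mathbb R^3$.

## 3 The collapse of the cycle

### 3.1 Metric

Waves from both sides of the transition overlap, so we need an ansatz containing both conifolds [19]. We take

$$ds^2=e^{2\omega}(-dt^2+dr^2)+q(t,r), \tag{3.1}$$

$$q=\alpha_1(\sigma_1^2+\sigma_2^2)+\alpha_2(\Sigma_1^2+\Sigma_2^2)+2\alpha_3(\sigma_1\Sigma_1-\sigma_2\Sigma_2)+d^2\theta^2 . \tag{3.2}$$

These are the metrics invariant under $SU(2)\times SU(2)$ and the involution reversing $\sigma_2,\sigma_3,\Sigma_2,\Sigma_3$. The orbits carry no invariant vector field, so the Ricci tensor has no mixed components and its orbit part again has the form (3.2).

Regard $q$ as a matrix in the coframe $(\sigma_1,\sigma_2,\Sigma_1,\Sigma_2,\theta)$. Put

$$V=\sqrt{\det q}=e^x,\qquad A_a=\tfrac12q^{-1}\partial_aq,\qquad u=t-r,\qquad v=t+r .$$

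Indices $a\in\{t,r\}$ are raised with $-dt^2+dr^2$, and $\Box=\partial_r^2-\partial_t^2$. The evolution equations are

$$\partial^a(VA_a)=e^{2\omega}Vq^{-1}\mathrm{Ric}(q),\qquad 2\Box\omega=x^ax_a-\mathrm{tr}(A^aA_a)-e^{2\omega}S . \tag{3.3}$$

When they hold, the only components of the spacetime Ricci tensor that can be nonzero are $R_{uu}$ and $R_{vv}$. The Bianchi identity then gives

$$\partial_v(VR_{uu})=\partial_u(VR_{vv})=0 . \tag{3.4}$$

### 3.2 Adiabatic expansion

Fix $\kappa$ with $\delta<\kappa<1$. On each side of $t=0$ we first work with the diagonal form (2.1), in the frame belonging to $X_\pm$. For $Y=(\xi_b,\xi_c,\xi_d,\omega)$, equations (3.3) become

$$\mathcal E(Y)\equiv r^2\big[\Box Y+B(Y_r,Y_r)-B(Y_t,Y_t)-G(Y)\big]=0 .$$

The symmetric bilinear map $B$ and the function $G$ are given by

$$B(Y,Y)=\Big(x\xi_b,\ x\xi_c,\ x\xi_d,\ \tfrac12\big(\textstyle\sum n_i\xi_i^2-x^2\big)\Big),\qquad x=\sum n_i\xi_i,$$

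$$G=e^{2\omega}\big(\mathrm{Ric}_b,\ \mathrm{Ric}_c,\ \mathrm{Ric}_d,\ -\tfrac12S\big),$$

where the $\mathrm{Ric}_i$ are the Ricci eigenvalues of $q$.

Let $Y^1=(\xi^1,0)$, $e=(1,1,1,0)$ and $\ell=\ln\lambda(t)$. The conifold of instantaneous size $\lambda(t)$ is

$$Y_0=Y^1(\rho)+\ell e,\qquad \rho=r/\lambda(t),\qquad\partial_tY_0=\dot\ell\,(e-DY^1).$$

For $Y=Y_0+y$ we have

$$\begin{aligned}\mathcal E(Y)={}&Ly+B(ry_r,ry_r)-r^2\big[G(Y_0+y)-G(Y_0)-G'(Y_0)y\big]\\&-r^2\big[Y_{tt}+B(Y_t,Y_t)\big],\end{aligned}\tag{3.5}$$

where the linearised static operator is

$$Ly=(D^2-D)y+2B(DY^1,Dy)-\rho^2G'(Y^1)y .$$

Let $\mathcal P$ be the space of smooth even functions of $\rho$ all of whose $D$-derivatives, including the function itself, are $O(\rho^{-\kappa})$ at infinity. It contains $e-DY^1$. Define the squashing at the tip by $\zeta(y)=y_b-y_d$ in the resolved case and $\zeta(y)=y_c-y_d$ in the deformed case.

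**Lemma.** *Let $j\ge1$ and $F\in\mathcal P$. If $j=1$, suppose also that $\zeta(F(0))=0$. Then there is $H\in\mathcal P$ with $L(\rho^{2j}H)=\rho^{2j}F$.*

The proof is in appendix B. The delicate case is $j=1$, because a general solution grows like $\rho^2$ and would be large on the light cone of the singular point. Equations (2.2) allow us to cancel this growth.

Call $r^{2j}P(t)F(\rho)$ a *term of order $j$* if $F\in\mathcal P$ and $P$ is a product of derivatives of $\ell$ containing $2j$ differentiations in all. Orders add under multiplication. They are unchanged by $r\partial_r$. They are also unchanged on multiplying by $\rho^2G^{(k)}(Y^1)$, which by appendix A is smooth, even and bounded with all its $D$-derivatives. Since $\partial_tF(\rho)=-\dot\ell\,DF$, the last line of (3.5) raises the total order by one, if $Y_0$ is counted there as order zero.

Insert a formal series $y=\sum_{j\ge1}y_j$, with $y_j$ a finite sum of terms of order $j$. At order $j$, (3.5) equates $Ly_j$ to a finite sum of terms of order $j$ built from $Y_0,y_1,\dots,y_{j-1}$. The lemma solves for each term separately.

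For $j=1$ the source is

$$r^2\big[\ddot\ell F_1+\dot\ell^2\big(B(F_1,F_1)-DF_1\big)\big],\qquad F_1=e-DY^1 .$$

The function $\zeta(Y^1)$ is smooth and even, so $\zeta(F_1)$ and $\zeta(DF_1)$ vanish at $\rho=0$. So does $\zeta(B(F_1,F_1))$, which is a multiple of $\zeta(F_1)$. The condition of the lemma therefore holds, and all the $y_j$ exist. They vanish for $|t|\ge1$, and their factors $P$ and $F$ do not depend on $\eta$.

Each truncated series defines a metric that is smooth at the tip for $t\neq0$. To see this, note that in normal coordinates about the cycle $Y_0$ describes $-dt^2$ plus a smooth family of conifold metrics. Split the conifold metric into its four parts $g_r+g_b+g_c+g_d$. The tensors $r^2g_r=(r\,dr)^2$ and $r^2g_d=(I\,r\,dr)^2$ are smooth, where $I$ is the complex structure. So are the metric itself and

$$\nabla\nabla(r^2/2)=g_r+\textstyle\sum rf_i\,g_i .$$

As $rf_b\to1$ and $rf_c\to0$ at the tip, $r^2g_b$ and $r^2g_c$ are smooth too. The $y_j$ multiply these four parts, and $dt^2$, by factors $1+r^2\times(\text{a smooth function of }t\text{ and }r^2)$, which preserves smoothness.

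### 3.3 Approximate solution

Fix $r_0>0$. In the rest of section 3, an $O(\cdot)$ bound is uniform for $t\in\mathbb R$, $0<r\le r_0$ and $\eta\le1$. It is also understood to hold after applying any product of $r\partial_t$ and $r\partial_r$. We write $O(r^\infty)$ for $O(r^N)$ for every $N$.

Put $w=(1+\rho)^{-\kappa}$. We use three facts.

1. Everywhere, $w\le(\lambda/r)^\kappa\le C\eta^\kappa r^{-\kappa}$.
2. Where $r\le2|t|^{2\nu}$ we have $r|t|^{-\nu}\le(2r)^{1/2}$, so a term of order $j$ is $O(r^jw)$.
3. Where $r\ge|t|^{2\nu}$ we have $|t|^{-N}w\le C_N\eta^\kappa r^N$ for every $N$, because $\Lambda$ vanishes to infinite order.

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Choose $\epsilon_j\downarrow0$, independently of $\eta$, so rapidly that $y=\sum\chi(r/\epsilon_j)y_j$ satisfies

$$y-\sum_{j\le N}y_j=O(r^Nw)\qquad\text{for }r\le2|t|^{2\nu}\text{ and every }N .$$

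This is Borel's construction, and it is possible by fact 2. Define

$$Y_{\rm app}=Y_0+\chi\big(r/|t|^{2\nu}\big)\,y .$$

Where $r\le|t|^{2\nu}$, Taylor's formula in (3.5) gives $\mathcal E(Y_{\rm app})=O(r^\infty w)$. Where $r\ge|t|^{2\nu}$, fact 3 shows that $Y_{\rm app}$ differs from the cone by $O(\eta^\kappa r^\infty)$, and the cone is an exact solution. In both regions, then,

$$\mathcal E(Y_{\rm app})=O(\eta^\kappa r^\infty), \tag{3.6}$$

and the error is zero for $|t|\ge1$.

At fixed $r>0$ the difference from the cone vanishes to infinite order as $t\to0$. The two approximate metrics therefore join smoothly across $t=0$ within the family (3.2). We also have

$$Y_{\rm app}-Y_0=O(\eta^\kappa),\qquad r\partial_rY_0=O(1),\qquad r\partial_tY_0=O(\eta^\kappa), \tag{3.7}$$

the last because $r|t|^{-\nu}w\le r^{1-\kappa}\lambda^\kappa|t|^{-\nu}$.

### 3.4 Exact solution

Write the approximate orbit metric as $e^{2\xi}$, now with $\xi$ a symmetric matrix. We seek an exact solution

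$$q=e^\xi(1+h)e^\xi,\qquad\omega=\omega_{\rm app}+\tilde\omega,$$

with $h$ of the form (3.2). The matrix $\xi$ commutes with its own derivatives, so

$$e^{-\xi}(\partial_aq)e^{-\xi}=\xi_a(1+h)+h_a+(1+h)\xi_a,$$

and the second derivatives are similar. Multiply the first of equations (3.3) by $q/V$, and then by $e^{-\xi}$ on both sides. For $U=(h,\tilde\omega)$ the system takes the form

$$r^2\Box U=\mathcal N(t,r,U,r\partial U)+E,\qquad\mathcal N(t,r,0,0)=0 . \tag{3.8}$$

Here $E=O(\eta^\kappa r^\infty)$ by (3.6), and $E=0$ for $|t|\ge1$.

The coefficients of $\mathcal N$ are built from $r\partial Y_{\rm app}$, $r^2\Box Y_{\rm app}$, $e^{2\omega_{\rm app}}$, and $r^2$ times the Ricci tensor of $q$ in the orthonormal frame of $e^{2\xi}$. By (3.7) and appendix A, $\mathcal N$ and all its derivatives in $(U,r\partial U)$ are $O(1)$ on the set $|U|+r|U_t|+r|U_r|\le\frac12$. Let $C_0$ be a Lipschitz constant for $\mathcal N$ on that set. It is independent of $\eta$.

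We integrate (3.8) outwards from the tip, solving $U=\mathcal I(\mathcal N+E)$ with

$$\mathcal IF(t,r)=\frac12\int_0^r\int_{t-r+s}^{t+r-s}\frac{F(t',s)}{s^2}\,dt'\,ds .$$

Let

$$\|U\|_N=\sup r^{-N}\big(|U|+r|U_t|+r|U_r|\big).$$

If $|F|\le r^N$ with $N\geq2$, direct integration gives $\|\mathcal IF\|_N\le3/(N-1)$. Fix $N_0\geq 2$ with $3C_0/(N_0-1)\le\frac12$. The iterates starting from $U^{(0)}=0$ obey

$$\|U^{(m+1)}\|_N\le\tfrac12\|U^{(m)}\|_N+C_N\eta^\kappa\qquad(N\ge N_0).$$

For small $\eta$, the case $N=N_0$ keeps them in the set on which $C_0$ applies. The iteration is a contraction there, so it converges.

Now apply $\partial_t^k$, which commutes with $\mathcal I$. The highest derivatives of $U^{(m)}$ again have coefficient at most $C_0$. Every other term is bounded by $Cr^{-k}$ times at least one lower derivative of $(U^{(m)},r\partial U^{(m)})$, and so by induction is at most $C\eta^\kappa r^N$ for every $N$. Thus all $t$-derivatives are bounded uniformly in $m$, and (3.8) supplies the $r$-derivatives. The limit is smooth, with

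$$U=O(\eta^\kappa r^\infty).$$

For each $N$, the resulting metric differs near the tip from a smooth truncated series by $O(r^N)$. It is therefore smooth at the tip for $t\ne0$. Any ray $u=\text{const}\ne0$ meets the tip, where $V=0$ and $R_{uu}$ is bounded. By (3.4), $R_{uu}$ vanishes on that ray, and by continuity it vanishes on $u=0$ as well. The same argument applies to $R_{vv}$, so the metric is Ricci-flat.

We call this solution on $0\le r\le r_0$ the *strip solution*. It has the following properties.

- The corrections to $Y_0$ vanish at the tip, so $\omega=0$ there and the cycle has size $\lambda(t)$.
- Rescale the solution about the tip at time $t$ by $\lambda(t)^{-1}$. Since $\lambda^k\ell^{(k)}\to0$ as $t\to0$, the rescaled metrics converge smoothly on compact sets to the static conifold. That conifold is curved at the tip, because the cycle is a totally geodesic round sphere. This gives Theorem 1(a).
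- The iterates vanish for $|t|\ge1+r$, so the solution is static there. This gives Theorem 1(b).
- By (3.7), $rx_r=\rho\,W(\xi^1)+O(\eta^\kappa)$ and $rx_t=O(\eta^\kappa)$. The function $\rho\,W(\xi^1)$ has a positive lower bound, so $x_v>0>x_u$.
- On compact subsets of $r>0$, the solution differs from the cone by $O(\eta^\kappa)$ with all derivatives.

## 4 The resulting spacetime

We now complete the strip solution to a spacetime with an infinity. Write $q=R^2\hat q(\phi)$, where $\hat q$ has the volume of $q_T$. The three functions $\phi$ are local coordinates for the shape of the orbit, with $\hat q(0)=q_T$.

### 4.1 Initial conditions

Take $r_0=3T+2$, and keep the data of the strip solution at $t=-T$ for $r\le3T+1$. On $[3T+1,3T+2]$, cut off $\phi$, $\phi_t$, $\omega$ and $x_t$ to zero. Define $\omega_t$ by the momentum constraint (A.1). The Hamiltonian constraint (A.2) is then an ordinary differential equation for $x$, whose solution stays within $O(\eta^\kappa)$ of the cone on this interval.

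Beyond $r_0$ the extrinsic curvature vanishes, and the constraint integrates to $R_r^2=1-m/R^4$ with $m=O(\eta^\kappa)$. These are the data of the Schwarzschild–Tangherlini metric. We reparametrise $r$ so that for $r\ge3T+3$ it is the tortoise coordinate. The solution in the region $u\le u_0\equiv-4T-3$ is then

$$ds^2=\Big(1-\frac m{R^4}\Big)(-dt^2+dr^2)+R^2q_T,\qquad\frac{dR}{dr}=1-\frac m{R^4}.$$

The data are those of the static $X_-$ for $r\le T-1$. For $r\ge T-1$, both they and the static $X_-$ differ from the cone by $O(\eta^\kappa/r)$, with the same bound for $r\partial_r$-derivatives. The extrinsic curvature is $O(\eta^\kappa)$ and compactly supported. After rescaling the cycle to unit size, the norm in Theorem 1(d) is $O(\eta^{\kappa-\delta})$. This proves (d).

### 4.2 Escape to infinity

We keep the strip solution for $v\le2T$. In the region $v\ge2T$, $u\le T$ we have $r\ge1$, and we solve the semilinear wave system (3.3) with data on the initial slice and on the ray $v=2T$. By uniqueness this solution agrees with the strip solution for $v\le2T+1$. It is Ricci-flat by (3.4).

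For any fixed $v_1$, continuous dependence on the data gives existence up to $v=v_1$ for small $\eta$, with convergence to the cone as $\eta\to0$. It remains to treat $u_0\le u\le T$, $v\ge v_1$.

Put $\psi=R^{5/2}\phi$. With $\epsilon$ a small absolute constant, we make the bootstrap assumptions

$$|\omega|\le\epsilon,\qquad|R_v-\tfrac12|,\ |R_u+\tfrac12|\le\tfrac1{10},\qquad|\psi|,\ |\psi_u|,\ |\psi_v|,\ |\omega_u|,\ |\omega_v|\le1 .$$

The constants in this subsection may depend on $T$ but not on $v_1$. The range of $u$ is finite, so $R=r+O(1)$. Also $\phi$, $\phi_u$ and $\phi_v$ are $O(r^{-5/2})$.

Since $q_T$ is Einstein, the trace and trace-free parts of (3.3) give

$$(R^4R_u)_v=(R^4R_v)_u=-e^{2\omega}R^3\big(1+O(|\phi|^2)\big),$$

$$\phi_{uv}+\frac5{2R}(R_u\phi_v+R_v\phi_u)=O\big(|\phi_u||\phi_v|+r^{-2}|\phi|\big).$$

The first equation implies $R_{uv}=O(1/r)$. Together with the second, and with the equation for $\omega$, this gives

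$$\psi_{uv}=O(r^{-2}),\qquad\omega_{uv}=O(r^{-2}).$$

Integrating in $u$ from the Schwarzschild–Tangherlini region, we find that $\psi$, $\psi_v$ and $\omega_v$ are $O(r^{-2})$, and that $R_v=\frac12+O(1/r)$. Integrating in $v$, we find that $\omega$, $\omega_u$ and $\psi_u$ differ from their values at $v_1$ by $O(1/v_1)$. Finally,

$$\big|\big(R^4(R_u+\tfrac12)\big)_v\big|\le R^3\big(3\epsilon+O(1/r)\big),$$

so $|R_u+\frac12|$ is at most its value at $v_1$ plus $2\epsilon+O(1/v_1)$.

Choosing $v_1$ large, and then $\eta$ small, improves every bootstrap assumption. Bounded first derivatives suffice to continue a solution of (3.3), so the solution exists for all $v$. On each outgoing ray $R\to\infty$, and the affine parameter $\int e^{2\omega}dv$ diverges.

### 4.3 Apparent horizons

We have shown that $x_v>0$ everywhere, so no orbit is trapped. A comparison with the outgoing cones extends this to surfaces without symmetry.

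Let $\mathcal S$ be a closed spacelike surface of codimension two, and take a point at which $u$ is least on $\mathcal S$. This point is not at the tip. Indeed, the worldvolume of the cycle has dimension at most four, so $\mathcal S$ would have a tangent direction transverse to it along which $u$ decreases.

At the minimum, the future null vector $-\nabla u$ is normal to $\mathcal S$. The expansion of $\mathcal S$ along it equals the expansion of the cone $u=\text{const}$ plus $\Delta_{\mathcal S}u$. The first term is positive and the second is non-negative, so $\mathcal S$ is not trapped. This completes the proof of Theorem 1. $\square$

## 5 Compact manifolds

In ten dimensions the three large directions can absorb an error in the Hamiltonian constraint, as the momentum of a scalar field would. Suppose that six-dimensional data $(g,K)$ satisfy the momentum constraint, and that

$$\mathrm{Scal}(g)+(\mathrm{tr}K)^2-|K|^2=p^2 \tag{5.1}$$

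for some smooth function $p$. If $z_1,z_2,z_3$ are flat coordinates on the torus, then

$$g+g_{T^3},\qquad K+\frac p{\sqrt2}\,(dz_1^2-dz_2^2)$$

satisfy the ten-dimensional vacuum constraints. We construct such data at $t=0$.

### 5.1 Metric

For small $s$, let $g_s$ interpolate between $g_C$ for $r\le s$ and $g_X$ for $r\ge2s$ at each node. By (2.3), its scalar curvature is $O(s^{\gamma-2})$ and is supported in $s\le r\le2s$.

Choose a positive smooth function $H(\varrho)$ that is constant for $\varrho\le\frac12$, equals $\varrho^{-3}$ for $\varrho\ge1$, and has $\varrho^5H'$ non-increasing. Then $H(r/s)$ is superharmonic on the cone. Since $\Delta r^{-3}=-3r^{-5}$ on the cone, there is a fixed $r_*$ such that $\Delta_{g_s}r^{-3}\le-2r^{-5}$ for $r\le r_*$.

Let $\Omega=1+s^{\gamma/2}H(r/s)$, cut off to one between $r_*/2$ and $r_*$. The metric $g=\Omega g_s$ has

$$\mathrm{Scal}(g)=\Omega^{-2}\big(\Omega\,\mathrm{Scal}(g_s)-5\Delta\Omega\big).$$

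This is non-negative for $r\le r_*/2$, because $s^{\gamma/2-2}\gg s^{\gamma-2}$. Elsewhere it is $O(s^3)$. Near each node $g$ is a constant multiple of $g_C$. After rescaling $r$ it is therefore exactly the cone for $r\le s/2$.

### 5.2 Initial momentum

For $r\ge s/4$ put $K=sg$. The momentum constraint holds, and the left side of (5.1) is $\mathrm{Scal}(g)+30s^2$, which is positive for small $s$.

For $r\le s/4$, let $K$ have eigenvalue $k(r)$ along the orbits and $(rk)'$ in the radial direction. This also solves the momentum constraint, and it gives

$$p^2=10k(3k+rk').$$

Choose $k$ to be $s$ times a non-decreasing function of $r/s$, with $k=0$ for $r\le s/8$ and $k=s$ for $r\geq s/4$. Just above $s/8$ take $k\propto\exp(-s/(8r-s))$. Then $p$ is smooth, and it is positive exactly where $r>s/8$.

We call these the reference data. They satisfy $|g-g_X|+r|K|+rp\to0$ uniformly as $s\to0$. Fix $s$ so that this quantity is much smaller than $\varepsilon$.

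### 5.3 Results

We now insert the $t=0$ data of a strip solution at each node, keeping them unchanged for $r\le s/8$.

For $s/8\le r\le s/2$, take $\phi$, $\phi_t$ and $\omega$ from the strip solution. Take $\omega_t$ to be its value in the strip solution plus $(rk)'$, and take $p$ from the reference data. The constraints (A.1) and (A.2) are then regular ordinary differential equations for $x$ and $x_t$. Their solution converges smoothly to the reference data as $\eta\to0$.

On $[s/4,s/2]$, interpolate $\phi$, $\phi_t$, $\omega$, $x$ and $x_t$ to their reference values. Define $\omega_t$ there by (A.1) and $p$ by (A.2). The reference value of $p^2$ on this interval is $30s^2$, so $p$ remains real and smooth for small $\eta$. We now have ten-dimensional vacuum data that obey the bound in Theorem 2.

On the compact set $r\ge s/16$ these data converge smoothly as $\eta\to0$. Local existence and Cauchy stability [20] give a development for $|t|<t_0$, with $t_0$ independent of $\eta$. By uniqueness, in the domain of dependence of $s/16<r<s/8$ it is the product of the strip solution with the torus. We can therefore patch the two together.

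The reference data, and hence $t_0$, do not depend on the histories. We choose rescaled histories that are constant for $|t|\ge t_0/2$, and then take $\eta$ small. This proves Theorem 2. $\square$

## 6 Conclusions

Classical gravity does not forbid conifold transitions, and it need not hide them. We have found vacuum solutions that pass in either direction between the resolved and deformed conifolds, or through a flop, with the cycle following any history of small amplitude. The formation of a horizon in all the simulations of [7] is therefore a property of the initial data used there, as its authors thought possible.

In our solutions the wave that drives the collapse varies on a scale much longer than the cycle. The geometry near the cycle approaches the supersymmetric conifold as it shrinks. String corrections become important once $\lambda$ reaches the string length, but they then act on the background considered in [3, 4], with no horizon around it.

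The results have limits. The incoming wave is finely tuned, and we make no claim that the transition is stable, so horizons may still form for generic collapses. We control the non-compact solution up to an arbitrary but finite retarded time, and the compact one only for a short time. It would be interesting to know how precise the tuning must be when the cycle has only to reach the string scale.

## A Metric equations

We use the standard formula for the Ricci tensor of a homogeneous space [21, 7.38]. For the two diagonal forms (2.1) it gives $\mathrm{Ric}_i=-\frac1{2n_i}\,\partial S/\partial\xi_i$, with

$$S_{\rm res}=\frac2{b^2}+\frac2{c^2}-\frac{d^2}{2b^4}-\frac{d^2}{2c^4},$$

$$S_{\rm def}=\frac2{b^2}+\frac2{c^2}+\frac1{2d^2}-\frac{b^2}{4c^2d^2}-\frac{c^2}{4b^2d^2}-\frac{d^2}{b^2c^2}.$$

In the orthonormal frame of (2.1), the structure constants that enter the formula are constant multiples of

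$$\frac d{b^2},\ \frac d{c^2},\ \frac1d\quad\text{(resolved)},\qquad\frac b{cd},\ \frac c{bd},\ \frac d{bc}\quad\text{(deformed)}.$$

The entries of the Killing form are multiples of $b^{-2}$, $c^{-2}$ and $d^{-2}$. If a metric equals $1+h$ in this frame, its Ricci tensor is a rational function of $h$. The coefficients of that function are quadratic in the structure constants or linear in the Killing form.

On both conifolds $b$ is comparable to $r$ and $c$ to $\lambda+r$. The function $d$ is comparable to $r$ in the resolved case and to $\lambda+r$ in the deformed case. All these coefficients, and all the terms of $S$, are therefore $O(r^{-2})$ uniformly in $\lambda$. By (3.7) the same is true for $Y_{\rm app}$. On the static conifolds, each term of $\rho^2S$ is smooth and even in $\rho$.

The momentum and Hamiltonian constraints for (3.1) are

$$x_{tr}-\omega_tx_r-\omega_rx_t+\mathrm{tr}(A_tA_r)=0, \tag{A.1}$$

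$$e^{2\omega}S-2x_{rr}-x_r^2+x_t^2+2\omega_tx_t+2\omega_rx_r-\mathrm{tr}A_t^2-\mathrm{tr}A_r^2=e^{2\omega}p^2, \tag{A.2}$$

with $p=0$ except in section 5.

## B Linearised static equations

Here we prove the lemma of section 3.2, setting $\lambda=1$.

**Behaviour at the tip.** Let $N$ be the dimension of the sphere that collapses at the tip, and define

$$N=3,\quad a=\tfrac13(2y_b+y_d),\quad X=2y_c\qquad\text{(resolved)},$$

$$N=2,\quad a=y_b,\quad X=2y_c+y_d\qquad\text{(deformed)}.$$

The coefficients of $L$ are smooth and even, so $L=L_0(D)+O(\rho^2)$. The components of $L_0y$ corresponding to $\zeta$, $X$, $a$ and $y_\omega$ are

$$\begin{aligned}&(D-2)(D+N+1)\zeta,\\&D(D+N-1)X,\\&(D+1)(D+2N-2)a-2(N-1)y_\omega+DX,\\&\big(D^2-D+N(N-1)\big)y_\omega-N(N-1)(D+1)a-N\,DX .\end{aligned}$$

The $(a,y_\omega)$ block has determinant $D(D+1)(D+N-1)(D+N-2)$. The only positive indicial root is therefore $2$, and the range of $L_0(2)$ is $\{\zeta=0\}$.

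Under the hypotheses of the lemma, $Ly=\rho^{2j}F$ thus has a formal solution in powers of $\rho^2$ beginning at $\rho^{2j}$. At a regular singular point, such a series is the Taylor series of a smooth solution. We obtain a solution $y=\rho^{2j}H$ for all $\rho$, with $H$ smooth and even.

**Behaviour at infinity.** Here $L=L_\infty(D)+O(1/\rho)$, and $L_\infty$ splits into three blocks.

- The pair $a=\frac15(2y_b+2y_c+y_d)$ and $y_\omega$ has the block above with $N=5$ and $X=0$. Its roots are $0,-1,-3,-4$.
- The combination $y_b+y_c-2y_d$ has the operator $(D-2)(D+6)$.
- The combination $y_b-y_c$ has the operator $(D+2)^2$ in the resolved case and $(D+1)(D+3)$ in the deformed case.

For $j\ge2$, the exponent $2j-\kappa$ exceeds every root. Variation of constants then gives $(y,Dy)=O(\rho^{2j-\kappa})$ for every solution, and the equation bounds the higher derivatives. Hence $H\in\mathcal P$.

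For $j=1$, the exponent $2-\kappa$ lies between the simple root $2$ and all the others. There is therefore a solution on $[1,\infty)$ with $(y,Dy)=O(\rho^{2-\kappa})$, and the homogeneous solutions with this bound form a subspace of codimension one. It suffices to find a homogeneous solution $y_*$ outside that subspace which is smooth, even and $O(\rho^2)$ at the tip. Subtracting a multiple of $y_*$ from the regular solution then gives $H\in\mathcal P$.

**The growing solution.** From now on $e=(1,1,1)$. Let

$$J_{ij}=\frac{\partial f_i}{\partial\xi_j}=-\frac{W_{ij}}{n_i},$$

evaluated on the conifold. Translation and scaling of (2.2) show that $f$ and $e-\rho f$ both solve $y'=Jy$. Taking their cross product, we see that

$$\pi=\exp\Big(-\int\mathrm{tr}J\,d\rho\Big)\,f\times e$$

solves $\pi'=-J^T\pi$ and is orthogonal to both $e$ and $f$.

In the resolved case $\mathrm{tr}J=-2f_b-2f_c-W$, and in the deformed case $\mathrm{tr}J=-2W$. Since $V'=WV$, the prefactor in $\pi$ can be taken to be $b^2c^2V$ and $V^2$ respectively. Put $z_i=\pi_i/(n_iV)$. Then $z$ is smooth and odd in $\rho$, and

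$$\sum n_iz_i=\sum n_if_iz_i=0,\qquad z'+Wz+Jz=0 . \tag{B.1}$$

Explicitly,

$$z_d=\tfrac12d\quad\text{(resolved)},\qquad z_d=\tfrac12bc\,(c^2-b^2)\quad\text{(deformed)}.$$

In both cases $z_d$ is asymptotic to a positive multiple of $\rho$ at infinity.

The function $W$ is a sum of exponentials of $\xi$ with positive coefficients, so it is convex. The smooth even matrix $\rho J$ therefore has no positive eigenvalue at $\rho=0$. It follows that

$$y_*'=Jy_*+z$$

has a smooth even solution that is $O(\rho^2)$ at the tip. We set its $\omega$ component to zero.

To check that $Ly_*=0$, take any static $\xi$ with $\omega=0$, and put $Z=\xi'-f(\xi)$ and $\bar Z=\sum n_iZ_i$. Using $S=W^2-\sum W_i^2/n_i$, we have the identities

$$\xi_i''+x'\xi_i'-\mathrm{Ric}_i=Z_i'+(W+\bar Z)Z_i+\bar Zf_i+(JZ)_i,$$

$$x'^2-\sum n_i\xi_i'^2-S=2W\bar Z-2\sum n_if_iZ_i+O(Z^2).$$

The vanishing of the left sides is the static form of $\mathcal E=0$. Along $y_*$ the first variation of $Z$ is $z$, and both right sides vanish to first order by (B.1). Hence $Ly_*=0$.

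Finally, if $(y_*,Dy_*)$ were $O(\rho^{2-\kappa})$, then $z=y_*'-Jy_*$ would be $O(\rho^{1-\kappa})$. This contradicts the linear growth of $z_d$, and the lemma is proved. $\square$
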